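\documentclass[aps,pra,twocolumn,nofootinbib,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Pauli Cloners without a Pauli Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the one-to-two cloning problem for an arbitrary set of $k$ mutually unbiased bases in any dimension $d$, without assuming any symmetry of the bases. The trade-off between the fidelities of both clones in all bases is given by explicit formulas that depend only on $d$ and $k$, and one programmable cloner attains it. We then prove that mutually unbiased bases are the hardest to clone: every other set of $k\le d+1$ orthonormal bases can be cloned strictly better. For $N$-qubit registers, we prove the conjecture of Kerstan et al.\ that the Niu--Griffiths circuit implements an optimal cloner for every Pauli channel. We also obtain optimal programs for noisy channels, and the asymptotic one-way key rate of quantum key distribution with any set of mutually unbiased bases.
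\end{abstract}

\maketitle

\section*{Introduction}
Approximate quantum cloning began thirty years ago with the Universal Quantum Cloning Machine (UQCM) of Bu\v{z}ek and Hillery~\cite{BH}. Niu and Griffiths~\cite{NG} and Cerf~\cite{Cerf} soon found larger families of machines, in which a program state determines the Pauli or Heisenberg errors suffered by the two clones. These machines became the standard model for individual attacks on Quantum Key Distribution (QKD), where the states to be copied form mutually unbiased bases (MUBs; see~\cite{MUBreview} for a review).

Cerf's family was first optimized for two Fourier-related bases and for complete sets of MUBs~\cite{CBKG}. Chiribella et al.\ explained its success through covariance under the Heisenberg group~\cite{CDPC}, and Haapasalo later characterized compatible pairs of covariant channels~\cite{Haapasalo}. Xiong et al.\ optimized the family for any number of the standard MUBs in prime dimension, with equal disturbance in all bases~\cite{Xiong}. The same symmetry underlies the key rates for several MUBs in~\cite{FL,Wyderka}.

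Noise was brought into the problem by Decker et al., who found that a cloner gains from favoring the less noisy basis~\cite{Decker}. Kerstan et al.~\cite{Kerstan} then extended the Niu--Griffiths (NG) circuit to $N$ qubits and adapted it numerically to Pauli channels. They conjectured that it always contains an optimal cloner, for fidelities and presumably for other measures. They also asked what replaces it in dimensions $d\neq 2^N$.

The general methods in this line of work rest on a group of error operators that preserves the bases. Such a group is not part of the definition of MUBs. Every complex Hadamard matrix gives a pair of MUBs, and continuous families of inequivalent sets exist already for $d=4$ and $d=6$~\cite{MUBreview}. It is also natural to ask whether MUBs are harder to clone than all other bases. Mitra and Mandayam showed this within a restricted family of symmetric machines~\cite{MM}, and a corresponding result is known for measure-and-prepare strategies~\cite{BM}. To our knowledge, the question has been open for general cloners.

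We proceed in three steps. Section~\ref{sec:pauli} proves the conjecture of~\cite{Kerstan} for fidelities. This part is short and close to the covariant theory of~\cite{CDPC,Haapasalo}. Section~\ref{sec:mub} removes the group and gives the exact trade-off for arbitrary MUBs, with different fidelities allowed in every basis. The same argument covers Eve's guessing probability and her conditional entropy. Section~\ref{sec:hard} proves that MUBs are the hardest bases to clone, for all weights and among all quantum channels. The last two steps are our main results. All results are analytic, and the longer derivations are collected in the appendices.

\section{Cloning $N$-qubit Pauli channels}\label{sec:pauli}

\subsection{Cloners can be written as operators}
A cloner is any quantum channel from Alice's system $\mathbb C^d$, $d\ge2$, to two systems $B$ (Bob) and $E$ (Eve) of the same dimension. Let $M=\{\ket x\}$ be an orthonormal basis, with projectors $e_x=\ket x\bra x$. We write $F_{AB,M}$ and $F_{AE,M}$ for the fidelities of the two clones, averaged over the states of $M$.

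Let $\ket\Phi=d^{-1/2}\sum_j\ket{jj}$ and $\Phi=\ket\Phi\bra\Phi$. Applying the cloner to one half of $\ket\Phi$ gives its Choi state $\rho_{RBE}$, where $R$ is the other half. A state is the Choi state of a cloner exactly when $\rho_R=I/d$. With a bar denoting complex conjugation, define
\begin{align}
P_M&=\sum_x\bar e_x\otimes e_x,\\
D_M(S)&=\sum_x(\bar e_x\otimes I)\,S\,(\bar e_x\otimes I).
\end{align}
Then $F_{AB,M}=\Tr\rho_{RB}P_M$ and $F_{AE,M}=\Tr\rho_{RE}P_M$.

To an operator $S$ on $RB$ we assign the vector
\begin{equation}\label{eq:vec}
\ket S=\sum_{j,l}\big(S\ket{jl}\big)_{RB}\otimes\ket{jl}_{EC},
\end{equation}
where $C$ is an ancilla. Its marginal on $RB$ is $SS^\dagger$. If $\Tr_B SS^\dagger=I/d$, it is therefore the purified Choi state of a cloner, which we call the cloner $S$. An operator $Y$ on $E$ acts on $\ket S$ as $S\mapsto S(Y^T\otimes I)$, so
\begin{equation}\label{eq:fidS}
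F_{AB,M}=\|P_MS\|_2^2,\qquad F_{AE,M}=\|D_M(S)\|_2^2 .
\end{equation}
Here $\|\cdot\|_2$ is the norm of the Hilbert--Schmidt inner product $\langle\cdot,\cdot\rangle$. Both $S\mapsto P_MS$ and $D_M$ are orthogonal projections for this inner product.

\subsection{Niu--Griffiths cloners are optimal for every Pauli channel}
Let $d=2^N$. We label the Pauli operators by $v=(v_1,v_2)\in\mathbb F_2^{2N}$ and take them in the real form $W_v=X^{v_2}Z^{v_1}$. They satisfy $W_uW_v=(-1)^{[u,v]}W_vW_u$. Let $\Pi_v$ project onto the Bell state $(I\otimes W_v)\ket\Phi$. Appendix~\ref{app:circuit} shows that the NG circuit of~\cite{Kerstan} with program $\psi$ is the cloner
\begin{equation}\label{eq:NG}
S_\psi=\sum_v\psi_v\Pi_v .
\end{equation}

For any cloner, put $T_B(u)=\Tr\rho_{RB}(W_u\otimes W_u)$, and define $T_E(u)$ in the same way. For a real NG program,
\begin{equation}\label{eq:T}
T_B(u)=\sum_v(-1)^{[u,v]}\psi_v^2,\quad T_E(u)=\sum_v\psi_v\psi_{v+u}.
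\end{equation}
The second formula holds because conjugation by $W_u\otimes I$ maps $\Pi_v$ to $\Pi_{v+u}$.

A stabilizer basis $M$ is the common eigenbasis of a maximal commuting set $L$ of Pauli operators, and $P_M=d^{-1}\sum_{u\in L}W_u\otimes W_u$. Pauli noise with rates $n_v$ in front of the cloner multiplies $T_B(u)$ and $T_E(u)$ by $\eta_u=\sum_v(-1)^{[u,v]}n_v$. Any weighted sums of noisy fidelities in stabilizer bases therefore have the form
\begin{equation}\label{eq:quality}
Q_B=\sum_u\kappa_uT_B(u),\qquad Q_E=\sum_u\kappa'_uT_E(u),
\end{equation}
with real coefficients. The same form results if only some qubits of a clone are tested in a product basis.

\begin{theorem}\label{thm:pauli}
Fix real coefficients $\kappa_u,\kappa'_u$. For every cloner, there is an NG cloner with a real program and the same pair $(Q_B,Q_E)$. If all $\kappa_u'\geq0$, the program $\psi_v=(\Tr\rho_{RB}\Pi_v)^{1/2}$ has the same $Q_B$ as the given cloner and at least the same $Q_E$.
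\end{theorem}

\begin{proof}
Let $\ket\Xi$ purify the Choi state, and let $O_u$ be $W_u\otimes W_u$ acting on $RE$. These operators are Hermitian, with $O_uO_v=O_{u+v}$ and $O_u\Pi_vO_u=\Pi_{u+v}$. The vectors $\ket{\xi_v}=O_v\Pi_v\ket\Xi$ lie in the range of $\Pi_0$, and $\ket\Xi=\sum_vO_v\ket{\xi_v}$.

The matrix $\tau_{vw}=\operatorname{Re}\langle\xi_v|\xi_w\rangle$ is real and positive semidefinite, with diagonal $\tau_{vv}=\Tr\rho_{RB}\Pi_v$. Since $\Pi_0O_u\Pi_0=0$ for $u\ne0$, we find
\begin{equation}
T_B(u)=\sum_v(-1)^{[u,v]}\tau_{vv},\quad T_E(u)=\sum_v\tau_{v,v+u}.
\end{equation}
By the spectral decomposition of $\tau$ and Eq.~\eqref{eq:T}, the pair $(Q_B,Q_E)$ is a convex combination of pairs produced by real programs.

Brickman's theorem~\cite{Brickman} states that two real quadratic forms map the unit sphere of $\mathbb R^n$ onto a convex subset of the plane if $n\geq3$. Here $n=4^N$, so a single real program produces the pair. The second claim follows from $\tau_{vw}\le\sqrt{\tau_{vv}\tau_{ww}}$.
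\end{proof}

This proves the conjecture of~\cite{Kerstan} for fidelities, at every noise level. An optimal program for $sQ_B+tQ_E$ is a top eigenvector of a real symmetric matrix.

\subsection{Example: commuting Pauli errors}
Consider the average fidelity over a complete set of $d+1$ stabilizer MUBs. Their commuting sets partition the nonzero labels, so Eq.~\eqref{eq:T} gives
\begin{equation}
Q_B=\frac{1+d\sum_vn_v\psi_v^2}{d+1}.
\end{equation}
For $Q_E$, one replaces $\psi_v$ by $\hat\psi_v=d^{-1}\sum_w(-1)^{[v,w]}\psi_w$. The best symmetric fidelity is the maximum of $(Q_B+Q_E)/2$, since we may exchange the outputs at random.

Suppose that the errors with $n_v>0$ commute. The weighted Gram matrix of the linear forms $\psi_v$ and $\hat\psi_v$ then has diagonal blocks $\operatorname{diag}(n)$ and off-diagonal blocks $(\sqrt{n_vn_w}/d)$. Its top eigenvalue $z$ is that of the sum of these two blocks. The best symmetric fidelity is thus
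\begin{equation}
\frac{2+dz}{2(d+1)},\quad\text{where}\quad\sum_v\frac{n_v}{z-n_v}=d,
\end{equation}
and $z>\max_vn_v$. For the two-qubit channel with a $45\%$ rate of $Y\otimes I$ errors, treated by machine learning in~\cite{Kerstan}, this gives $(9+\sqrt{1.24})/20\approx0.506$. The UQCM gives $0.484$.

\section{Cloning arbitrary MUBs in dimension $d$}\label{sec:mub}

\subsection{Error projectors replace error operators}
Equation~\eqref{eq:NG} involves only the projectors $\Pi_v$, and this suggests how to do without a group. We call a family of nonzero, mutually orthogonal projectors $\Pi_v$ on $RB$ an \textit{error decomposition} if
\begin{equation}
\sum_v\Pi_v=I,\qquad \Tr_B\Pi_v=\frac{m_v}{d}\,I,
\end{equation}
where $m_v$ is the rank of $\Pi_v$. For a set $K$ of labels, we write $\Pi_K$ and $m_K$ for the sums over $K$. A basis $M$ is \textit{adapted} to the decomposition if the labels can be partitioned into classes $K$ such that
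\begin{equation}\label{eq:adapted}
D_M(\Pi_v)=\frac{m_v}{m_K}\,\Pi_K\qquad(v\in K),
\end{equation}
and $P_M=\Pi_{K_0}$ for one class $K_0$.

Every unit vector $\psi$ now programs a cloner
\begin{equation}\label{eq:program}
S_\psi=\sum_v\frac{\psi_v}{\sqrt{m_v}}\,\Pi_v .
\end{equation}
Since $\Tr_BS_{\psi'}S_\psi^\dagger=\langle\psi|\psi'\rangle I/d$, one fixed isometry acting on the input and the program implements all these cloners. The division into hardware and software is retained.

The Bell projectors form an error decomposition. Every stabilizer basis is adapted to it, because $D_M$ averages over conjugation by $W_u\otimes I$ with $u\in L$. The classes are the cosets of $L$.

Now let $M_1,\dots,M_k$ be arbitrary MUBs in $\mathbb C^d$, with $2\le k\le d+1$. We abbreviate $P_{M_i}$ and $D_{M_i}$ by $P_i$ and $D_i$. Every basis satisfies $\sum_x\ket{\bar x}\ket x=\sqrt d\,\ket\Phi$, and hence $P_i\Phi=\Phi$. For $i\neq j$, unbiasedness gives
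\begin{equation}
P_iP_j=\frac1d\sum_{x\in M_i}\sum_{y\in M_j}\ket{\bar x\,x}\bra{\bar y\,y}=\Phi .
\end{equation}
We therefore obtain an error decomposition
\begin{equation}\label{eq:mubdec}
\Pi_0=\Phi,\quad\Pi_i=P_i-\Phi,\quad\Pi_*=I-\Phi-\sum_{i=1}^k\Pi_i,
\end{equation}
with ranks $m_0=1$, $m_i=d-1$ and $m_*=(d-1)(d+1-k)$. The label $*$ is omitted if $k=d+1$. Mixtures of these projectors are the Choi states of channels that are constant on axes, in the sense of Nathanson and Ruskai~\cite{NR}.

Directly from the definitions, for $j\neq i$,
\begin{equation}
D_i(\Phi)=P_i/d,\quad D_i(P_i)=P_i,\quad D_i(P_j)=I/d .
\end{equation}
It follows that $D_i(\Pi_i)=(1-1/d)P_i$, that $D_i(\Pi_j)=(I-P_i)/d$, and that $D_i(\Pi_*)=(d+1-k)(I-P_i)/d$. So $M_i$ is adapted, with just two classes: $K_0=\{0,i\}$, of rank $d$, and its complement, of rank $d(d-1)$.

\subsection{Square-root programs are optimal}
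We now give Eve more power. Her system may have any finite dimension, and she may measure it after the basis has been announced. Let $g_M$ be her best probability of guessing Alice's uniformly random symbol $X$. Measuring a clone in $M$ is one such strategy, so $F_{AE,M}\le g_M$ for cloners. We call $p_v=\Tr\rho_{RB}\Pi_v$ the error rates of the attack, and put $p_K=\sum_{v\in K}p_v$.

\begin{theorem}\label{thm:general}
For every attack and every adapted basis $M$, we have $F_{AB,M}=p_{K_0}$ and
\begin{align}
g_M&\le G_M(p):=\sum_K\frac1{m_K}\Big(\sum_{v\in K}\sqrt{m_vp_v}\Big)^2,\label{eq:G}\\
H(X|E)&\geq\sum_K\sum_{v\in K}p_v\log\frac{m_Kp_v}{m_vp_K}.\label{eq:H}
\end{align}
The cloner with program $\psi_v=\sqrt{p_v}$ has the same error rates. It copies every state of every adapted basis with fidelities $p_{K_0}$ and $G_M(p)$. If Eve also keeps the ancilla $C$, it attains equality in~\eqref{eq:H} in every adapted basis.
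\end{theorem}

\begin{proof}
Bob's fidelity follows from $P_M=\Pi_{K_0}$. After enlarging Eve's system, we may assume that the state $\ket\Xi$ on $RBE$ is pure and that her measurement $\{q_x\}$ is projective. Her success probability is $\|\mathcal Q\ket\Xi\|^2$, where $\mathcal Q$ is the projector $\sum_x\bar e_x\otimes I\otimes q_x$. Orthogonality of the $q_x$ gives
\begin{equation}
\mathcal Q\,\Pi_v\mathcal Q=\mathcal Q\,D_M(\Pi_v)=\frac{m_v}{m_K}\,\mathcal Q\,\Pi_K .
\end{equation}
Each $\Pi_K$ is fixed by $D_M$, so it commutes with $\mathcal Q$. In operator norm, we conclude that $\|\mathcal Q\Pi_v\|^2\le m_v/m_K$. The triangle inequality within each class now yields
\begin{align}
\|\mathcal Q\ket\Xi\|^2&=\sum_K\|\mathcal Q\Pi_K\ket\Xi\|^2\nonumber\\
&\le\sum_K\Big(\sum_{v\in K}\sqrt{\frac{m_v}{m_K}}\,\|\Pi_v\ket\Xi\|\Big)^2,
\end{align}
which is~\eqref{eq:G}.

For $S=S_{\sqrt p}$, Eq.~\eqref{eq:adapted} gives
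\begin{equation}
D_M(S)=\sum_K\frac{\sum_{v\in K}\sqrt{m_vp_v}}{m_K}\,\Pi_K,
\end{equation}
so $\|D_M(S)\|_2^2=G_M(p)$. Eve's fidelity on the individual state $x$ is $d\Tr[(\bar e_x\otimes I)D_M(S)^2]$. This does not depend on $x$, because $\Tr_B\Pi_K\propto I$. Similarly, $D_M(S^2)=\sum_Kp_K\Pi_K/m_K$, so Bob's fidelity on the state $x$ is $d\Tr[(\bar e_x\otimes e_x)D_M(S^2)]=p_{K_0}$.

The entropy statements are derived in Appendix~\ref{app:entropy}.
\end{proof}

The operator $S_{\sqrt p}$ is the square root of Bob's Choi state, so the construction is related to the pretty good measurement~\cite{HW}. One program saturates the bounds in all adapted bases at once. For the Bell projectors, this shows that the NG circuit is also optimal for guessing probability and conditional entropy at given error rates. Tensor products of error decompositions and of adapted bases have the same properties, so the theorem applies to joint attacks on many signals as well.

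\subsection{The exact trade-off for $k$ MUBs}
Let $a=(a_0,a_1,\dots,a_k,a_*)$ be a unit vector with nonnegative entries, again omitting $a_*$ if $k=d+1$. For $1\le i\le k$, define
\begin{align}
f_i(a)={}&a_0^2+a_i^2,\label{eq:f}\\
g_i(a)={}&\frac1d\Big(a_0+\sqrt{d-1}\,a_i\Big)^2\nonumber\\
&+\frac1d\Big(\sum_{\substack{1\le j\le k\\ j\neq i}}a_j+\sqrt{d+1-k}\,a_*\Big)^2 .\label{eq:g}
\end{align}
Let $\mathcal C_{d,k}$ be the set of all targets $(x_1,\dots,x_k,y_1,\dots,y_k)$ such that, for some $a$, we have $x_i\le f_i(a)$ and $y_i\le g_i(a)$ for all $i$. A cloner \textit{meets} a target if $F_{AB,M_i}\ge x_i$ and $F_{AE,M_i}\geq y_i$ for all $i$. Theorem~\ref{thm:general}, applied to the decomposition~\eqref{eq:mubdec} with $a_v=\sqrt{p_v}$, solves the cloning problem.

\begin{theorem}\label{thm:region}
For any $k$ MUBs in $\mathbb C^d$, a target can be met if and only if it lies in $\mathcal C_{d,k}$. The cloner $S_a$ has fidelities $f_i(a)$ and $g_i(a)$ on every state of $M_i$.
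\end{theorem}

In particular, inequivalent sets of MUBs are exactly equally hard to clone, and the program needs at most $k+2$ amplitudes. For the standard MUBs in prime dimension and $a_1=\dots=a_k$, Eqs.~\eqref{eq:f} and~\eqref{eq:g} reduce to the expressions of Xiong et al.~\cite{Xiong}.

\subsection{Optimal programs for weighted bases and noise}\label{sec:weights}
Choose weights $b_i,c_i>0$, and let
\begin{equation}\label{eq:lambda}
\lambda=\max_a\sum_i\big[b_if_i(a)+c_ig_i(a)\big].
\end{equation}
This number is defined whether or not $k$ MUBs exist in dimension $d$. Write $b=\sum_ib_i$ and $c=\sum_ic_i$. Appendix~\ref{app:eigen} shows that $\lambda$ is the unique number for which the system
\begin{align}
\lambda\alpha&=b\alpha+\frac1d\sum_j(b-b_j)\gamma_j,\nonumber\\
\lambda\beta&=c\beta+\frac1d\sum_j(c-c_j)\gamma_j,\label{eq:eigen}\\
\lambda\gamma_i&=b_i(\beta+\gamma_i)+c_i(\alpha+\gamma_i)\nonumber
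\end{align}
has a positive solution. With $\Gamma=\sum_i\gamma_i$, an optimal program is
\begin{equation}\label{eq:a}
\begin{gathered}
a_0=d\alpha+\beta+\Gamma,\qquad a_i=\sqrt{d-1}\,(\beta+\gamma_i),\\
a_*=\sqrt{m_*}\,\beta .
\end{gathered}
\end{equation}
Below, the solution is scaled so that $|a|=1$, unless stated otherwise. For MUBs, the resulting cloner is
\begin{equation}\label{eq:S}
S=\alpha\,d\,\Phi+\beta I+\sum_i\gamma_iP_i .
\end{equation}
It acts on an input $\ket\varphi$ as
\begin{align}
\ket\varphi\mapsto{}&d\alpha\,\ket\varphi_B\ket\Phi_{EC}+d\beta\,\ket\varphi_E\ket\Phi_{BC}\nonumber\\
&+\sqrt d\sum_i\gamma_i\sum_{x\in M_i}\langle x|\varphi\rangle\,\ket x_B\ket x_E\ket{\bar x}_C .
\end{align}
The machine superposes three kinds of action: it hands the state to Bob, hands it to Eve, or copies it in one of the bases.

In the setting of~\cite{Kerstan}, both parties use the same basis weights $w_i>0$, with $\sum_iw_i=1$. We then maximize $sQ_B+tQ_E$, where $s,t>0$ and $s+t=1$, by taking $b_i=sw_i$ and $c_i=tw_i$. Put
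\begin{equation}
\sigma(\lambda)=\sum_j\frac{w_j(1-w_j)}{\lambda-w_j}.
\end{equation}
With the temporary scaling $s\beta+t\alpha=1$, the system~\eqref{eq:eigen} gives
\begin{equation}\label{eq:sol}
\gamma_i=\frac{w_i}{\lambda-w_i},\quad\alpha=\frac{s\,\sigma(\lambda)}{d(\lambda-s)},\quad\beta=\frac{t\,\sigma(\lambda)}{d(\lambda-t)} .
\end{equation}
The scaling condition becomes the scalar equation
\begin{equation}\label{eq:secular}
st\,\sigma(\lambda)\Big(\frac1{\lambda-s}+\frac1{\lambda-t}\Big)=d .
\end{equation}
For $\lambda>\max(s,t,w_1,\dots,w_k)$, its left side decreases from infinity to zero. There is thus exactly one root in this range. It makes~\eqref{eq:sol} positive, so it is the optimum. The attainable pairs $(Q_B,Q_E)$ form a convex set, and these supporting lines determine the optimal trade-off curve.

Noise is included by changing the weights. Suppose that the channel maps each $e_x$ of $M_i$ to $\eta_ie_x+(1-\eta_i)I/d$, with $\eta_i>0$. Every fidelity $F$ in that basis then becomes $\eta_iF+(1-\eta_i)/d$. We therefore replace $w_i$ by $w_i\eta_i$ and normalize.

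\subsection{Examples of optimal symmetric cloners}
For $s=t=1/2$, Eq.~\eqref{eq:secular} reads $\sigma(\lambda)=d(2\lambda-1)$. Equal weights give
\begin{equation}\label{eq:sym}
\lambda_{d,k}=\frac{k+2+\sqrt{(k-2)^2+8k(k-1)/d}}{4k}.
\end{equation}
This agrees with the value found in~\cite{Xiong} for the standard MUBs in prime dimension, and it now holds for all MUBs. For $k=d+1$, it is the UQCM fidelity $(d+3)/[2(d+1)]$.

For the two bases of a noisy BB84 protocol, we find
\begin{equation}
\lambda=\tfrac12\Big(1+\sqrt{w_1^2+w_2^2}\Big).
\end{equation}
The noisy six-state protocol was treated numerically in~\cite{Kerstan}. Its example $p_X=0.25$, $p_Z=0.1$ has $(\eta_X,\eta_Y,\eta_Z)=(0.8,0.3,0.5)$, so $w=(8,3,5)/16$. Substitution in $\sigma(\lambda)=2(2\lambda-1)$ shows that $0.842<\lambda<0.843$, compared with $5/6$ for the UQCM. The optimal noisy average fidelity is $\frac12+\frac8{15}(\lambda-\frac12)$.

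\subsection{Key rates for arbitrary MUBs}
Suppose that Alice and Bob use $k$ MUBs and record only their fidelities $F_i$ in these bases. We attribute all noise to Eve. The error rates are then fixed up to one parameter:
\begin{equation}
p_i=F_i-p_0,\qquad p_*=1-\sum_iF_i+(k-1)p_0 .
\end{equation}
Let $Y$ be Bob's outcome. In every basis, the worst-case Devetak--Winter rate $H(X|E)-H(X|Y)$~\cite{DW} equals
\begin{equation}\label{eq:rate}
r=\log d+\min_{p_0}\sum_vp_v\log\frac{p_v}{m_v},
\end{equation}
as shown in Appendix~\ref{app:entropy}. The minimum is over values of $p_0$ for which all rates are nonnegative, with $p_*=0$ if $k=d+1$.

For two bases, the lower bound also follows from the uncertainty relation of~\cite{Berta}. For more bases, rates of this form were obtained from Heisenberg symmetry~\cite{FL,Wyderka}. The derivation in~\cite{Wyderka} uses the standard bases and, for $3<k<d+1$, requires prime $d$. Equation~\eqref{eq:rate} has neither restriction.

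\section{Cloning arbitrary bases}\label{sec:hard}

\subsection{MUBs are the hardest bases to clone}
We now let $M_1,\dots,M_k$ be any orthonormal bases of $\mathbb C^d$, with $2\le k\le d+1$. We measure their bias by
\begin{equation}
\Delta_{ij}=\sum_{x\in M_i}\sum_{y\in M_j}\Big(|\langle x|y\rangle|^2-\frac1d\Big)^2\qquad(i\neq j).
\end{equation}
Fix weights $b_i,c_i>0$, and take $\lambda,\alpha,\beta,\gamma_i$ from Section~\ref{sec:weights}. These numbers do not depend on the bases. With $|\gamma|=(\sum_i\gamma_i^2)^{1/2}$, define
\begin{equation}\label{eq:delta}
\delta=\frac1{3|\gamma|}\sum_{i\neq j}\gamma_i\gamma_j^2\,\Delta_{ij}.
\end{equation}
This vanishes exactly when the bases are mutually unbiased.

\begin{theorem}\label{thm:hard}
For any $k\le d+1$ orthonormal bases, $k\ge2$, and any positive weights, there is a cloner with
\begin{equation}\label{eq:hard}
\sum_i\big(b_iF_{AB,M_i}+c_iF_{AE,M_i}\big)\geq\lambda\,(1+2\delta).
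\end{equation}
The optimum over all cloners equals $\lambda$ if and only if the bases are mutually unbiased. Moreover, every target in $\mathcal C_{d,k}$ can be met for every set of $k$ bases.
\end{theorem}

For example, any $k$ bases can be cloned symmetrically with average fidelity at least $\lambda_{d,k}$ from Eq.~\eqref{eq:sym}, and only MUBs allow no more. The optimum depends continuously on the bases, which range over a compact set. Hence $k$ MUBs exist in $\mathbb C^d$ if and only if its minimum over all sets of $k$ bases equals $\lambda_{d,k}$. The bound is also robust: if the optimum is close to $\lambda$, then all $\Delta_{ij}$ are small.

\subsection{Construction and analysis of the cloner}
The operator $S$ of Eq.~\eqref{eq:S} is defined for any bases. In general it is not a cloner, because
\begin{equation}
\Theta=\Tr_BS^2
\end{equation}
need not be proportional to the identity. We correct this by the normalization familiar from the pretty good measurement~\cite{HW}:
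\begin{equation}\label{eq:corrected}
\tilde S=d^{-1/2}\,(\Theta^{-1/2}\otimes I)\,S .
\end{equation}
Bias has two competing effects. It increases the trace of $\Theta$, but it can also make the spectrum of $\Theta$ uneven. Appendix~\ref{app:trace} shows that $\Theta$ is invertible and that the first effect always prevails:
\begin{equation}\label{eq:key}
\frac1d\big(\Tr\sqrt\Theta\big)^2\geq1+2\delta .
\end{equation}
Since $\Tr_B\tilde S\tilde S^\dagger=I/d$, the operator $\tilde S$ is a cloner. We show that it satisfies~\eqref{eq:hard}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Define
\begin{align}
U_i&=\Big(\alpha+\frac{\Gamma-\gamma_i}d\Big)d\,\Phi+(\beta+\gamma_i)P_i,\\
V_i&=\Big(\beta+\frac{\Gamma-\gamma_i}d\Big)I+(\alpha+\gamma_i)P_i .
\end{align}
These operators satisfy $P_iU_i=U_i$ and $D_i(V_i)=V_i$. Comparing coefficients with~\eqref{eq:eigen} gives
\begin{equation}\label{eq:sumUV}
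\sum_i(b_iU_i+c_iV_i)=\lambda S .
\end{equation}
Each $U_i$ and $V_i$ involves only one basis, so its norm does not depend on how the bases overlap. In fact $\|U_i\|_2^2=f_i(a)$ and $\|V_i\|_2^2=g_i(a)$, as shown at the end of Appendix~\ref{app:eigen}. Therefore
\begin{equation}\label{eq:normUV}
\sum_i\big(b_i\|U_i\|_2^2+c_i\|V_i\|_2^2\big)=\lambda .
\end{equation}

Let $Q$ be the left side of~\eqref{eq:hard} for the cloner $\tilde S$. From~\eqref{eq:sumUV},
\begin{equation}
\lambda\langle S,\tilde S\rangle=\sum_i\big[b_i\langle U_i,P_i\tilde S\rangle+c_i\langle V_i,D_i(\tilde S)\rangle\big].
\end{equation}
The Cauchy--Schwarz inequality, together with~\eqref{eq:fidS} and~\eqref{eq:normUV}, gives $\lambda^2|\langle S,\tilde S\rangle|^2\le\lambda Q$. Since $\langle S,\tilde S\rangle=d^{-1/2}\Tr\sqrt\Theta$, Eq.~\eqref{eq:key} proves~\eqref{eq:hard}.

If the bases are not mutually unbiased, then $\delta>0$ and the optimum exceeds $\lambda$. If they are, it equals $\lambda$ by Theorem~\ref{thm:region}.

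Finally, the set of targets that can be met is closed and convex, and it is closed under decreasing any coordinate. A point of $\mathcal C_{d,k}$ outside it would be strictly separated from it by a linear functional with nonnegative weights. The set of cloners is compact, so the separation persists when these weights are made positive by a small change. This contradicts~\eqref{eq:lambda} and~\eqref{eq:hard}.
\end{proof}

\section*{Conclusion and Outlook}
The Niu--Griffiths circuit contains an optimal cloner for every $N$-qubit Pauli channel, as conjectured in~\cite{Kerstan}. The structure behind its square-root programs is a family of error projectors, and every set of MUBs supplies such a family. This extends the construction to all dimensions and to bases without any symmetry. It gives the exact fidelity trade-off, explicit optimal programs and key rates. The same trade-off is attainable for arbitrary bases, and MUBs are precisely the bases for which it cannot be improved.

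Some cases remain outside our results. For general MUBs, the noise must shrink each basis by a single positive factor, whereas Theorem~\ref{thm:pauli} allows arbitrary Pauli noise. Our entropy bounds attribute all noise to Eve. They do not determine the best attack when part of the noise is inaccessible to her, or when she is restricted to a classical measurement record and judged by Shannon information.

A further question concerns three or more clones. We do not know whether their optimal fidelities still depend only on $d$ and $k$, or whether MUBs remain the hardest bases to copy.

\appendix
\onecolumngrid

\section{The Niu--Griffiths circuit as an operator}\label{app:circuit}
The circuit of~\cite{Kerstan} acts on three $N$-qubit registers. Register 0 holds the input, and registers 1 and 2 hold the program. It applies Hadamard gates to register 1, followed by bitwise CNOTs $0\to1$, $2\to0$ and $1\to2$. On computational basis states, this gives
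\begin{align}
\ket x\ket{v_1}\ket{v_2}&\mapsto\frac1{\sqrt d}\sum_y(-1)^{v_1\cdot y}\ket{x+v_2}\ket{y+x}\ket{y+x+v_2}\nonumber\\
&=W_v\ket x\otimes\frac1{\sqrt d}\sum_{y'}\ket{y'}\,W_v\ket{y'},
\end{align}
where $y'=y+x$. The three output registers are $B$, $E$ and $C$. With the real Bell vectors $\ket{\Phi_v}=(I\otimes W_v)\ket\Phi$, the purified Choi state for the program $\psi$ is $\sum_v\psi_v\ket{\Phi_v}_{RB}\ket{\Phi_v}_{EC}$. By Eq.~\eqref{eq:vec}, this is $\ket{S_\psi}$ with $S_\psi=\sum_v\psi_v\Pi_v$.

\section{Conditional entropy and key rate}\label{app:entropy}
Write $\rho=\rho_{RB}$. Giving Eve a purification of $\rho$ can only decrease $H(X|E)$. In that case~\cite{Coles},
\begin{equation}
H(X|E)=D\big(\rho\,\|\,D_M(\rho)\big),
\end{equation}
where $D(\cdot\|\cdot)$ is the relative entropy. We measure both arguments with $\{\Pi_v\}$. The first gives the distribution $p_v$. For $v\in K$, the second gives
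\begin{equation}
\Tr\Pi_vD_M(\rho)=\Tr D_M(\Pi_v)\rho=\frac{m_v}{m_K}\,p_K .
\end{equation}
Monotonicity of the relative entropy yields~\eqref{eq:H}. For the square-root program, $EC$ purifies $\rho=\sum_vp_v\Pi_v/m_v$, and $D_M(\rho)=\sum_Kp_K\Pi_K/m_K$. Evaluating the relative entropy of these commuting operators gives equality.

For the MUB decomposition and the basis $M_i$, the two classes have probabilities $F_i$ and $1-F_i$, and ranks $d$ and $d(d-1)$. With $h_2$ the binary entropy, Eq.~\eqref{eq:H} becomes
\begin{equation}
H(X|E)\ge\log d+\sum_vp_v\log\frac{p_v}{m_v}+h_2(F_i)+(1-F_i)\log(d-1).
\end{equation}
By Fano's inequality, $H(X|Y)$ is at most the sum of the last two terms. The rate is therefore at least the right side of~\eqref{eq:rate}.

For the square-root program,
\begin{equation}
D_i(\rho)=\frac{F_i}{d}\,P_i+\frac{1-F_i}{d(d-1)}\,(I-P_i).
\end{equation}
All wrong outcomes are then equally likely, so Fano's inequality is also tight. Every admissible value of $p_0$ is realized by such a program, which proves~\eqref{eq:rate}.

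\section{The weighted optimum}\label{app:eigen}
This calculation takes place in the real vector space of programs $a$ and does not require any bases to exist. Define
\begin{align}
\omega&=(d;\,0,\dots,0;\,0),\nonumber\\
\iota&=\big(1;\,\sqrt{d-1},\dots,\sqrt{d-1};\,\sqrt{m_*}\big),\\
\pi_i&=\big(1;\,0,\dots,0,\sqrt{d-1},0,\dots,0;\,0\big),\nonumber
\end{align}
where $\pi_i$ has the entry $\sqrt{d-1}$ in position $i$. The last coordinate is omitted if $k=d+1$. The inner products are
\begin{equation}\label{eq:gram}
|\omega|^2=|\iota|^2=d^2,\qquad\omega\cdot\iota=\omega\cdot\pi_i=\iota\cdot\pi_i=|\pi_i|^2=d,\qquad\pi_i\cdot\pi_j=1\quad(i\ne j).
\end{equation}

Let $\mathcal B_i$ be the orthogonal projection onto the span of $\omega$ and $\pi_i$. Let $\mathcal E_i$ be the orthogonal projection onto the span of $\iota$ and $\pi_i$. The first keeps the coordinates $0$ and $i$, so $f_i(a)=|\mathcal B_ia|^2$. The range of the second has the orthogonal basis $\pi_i$, $\iota-\pi_i$, with squared norms $d$ and $d(d-1)$. This gives $g_i(a)=|\mathcal E_ia|^2$. Both projections have nonnegative matrix entries, and so does the symmetric matrix
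\begin{equation}
h=\sum_i(b_i\mathcal B_i+c_i\mathcal E_i).
\end{equation}

From~\eqref{eq:gram}, for $j\neq i$,
\begin{equation}
\mathcal B_i\iota=\pi_i,\qquad\mathcal B_i\pi_j=\omega/d,\qquad\mathcal E_i\omega=\pi_i,\qquad\mathcal E_i\pi_j=\iota/d .
\end{equation}
The program~\eqref{eq:a} is $a=\alpha\omega+\beta\iota+\sum_i\gamma_i\pi_i$, and hence
\begin{equation}\label{eq:proj}
\mathcal B_ia=\Big(\alpha+\frac{\Gamma-\gamma_i}d\Big)\omega+(\beta+\gamma_i)\pi_i,\qquad
\mathcal E_ia=\Big(\beta+\frac{\Gamma-\gamma_i}d\Big)\iota+(\alpha+\gamma_i)\pi_i .
\end{equation}
Thus every solution of~\eqref{eq:eigen} satisfies $ha=\lambda a$.

For $k\ge2$ and positive weights, the coefficient matrix of~\eqref{eq:eigen} is nonnegative and irreducible. By the Perron--Frobenius theorem, it has a positive eigenvector, unique up to scale. The corresponding $a$ is a positive eigenvector of the nonnegative symmetric matrix $h$, so it belongs to the largest eigenvalue of $h$. That eigenvalue is the maximum in~\eqref{eq:lambda}.

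Finally, for any single basis $M_i$, the operators $d\,\Phi$, $I$ and $P_i$ have the same Hilbert--Schmidt inner products as the vectors $\omega$, $\iota$ and $\pi_i$. Comparing the definitions of $U_i$ and $V_i$ with~\eqref{eq:proj} gives $\|U_i\|_2^2=f_i(a)$ and $\|V_i\|_2^2=g_i(a)$.

\section{The trace inequality for arbitrary bases}\label{app:trace}
We prove~\eqref{eq:key}. For arbitrary bases, $\Pi_i=P_i-\Phi$ is still a projector of rank $d-1$. It is orthogonal to $\Phi$ and has $\Tr_B\Pi_i=(1-1/d)I$. Different $\Pi_i$ need not be orthogonal, since
\begin{equation}\label{eq:overlap}
\Tr\Pi_i\Pi_j=\sum_{x\in M_i}\sum_{y\in M_j}|\langle x|y\rangle|^4-1=\Delta_{ij}\qquad(i\neq j).
\end{equation}

\subsection{The part of $\Theta$ that depends on the bases}
Put $S_0=\sum_i\gamma_i\Pi_i$ and $\Theta_0=\Tr_BS_0^2$. Then $S=a_0\Phi+\beta(I-\Phi)+S_0$, so
\begin{equation}
S^2=a_0^2\Phi+\beta^2(I-\Phi)+2\beta S_0+S_0^2 .
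\end{equation}
Taking the partial trace gives
\begin{equation}
\Theta=\nu I+\Theta_0,\qquad d\nu=a_0^2+(d^2-1)\beta^2+2(d-1)\beta\Gamma>0 .
\end{equation}
In particular, $\Theta$ is invertible. With $m=(d-1)|\gamma|^2$, expanding $|a|^2=1$ by means of~\eqref{eq:a} gives
\begin{equation}\label{eq:normalization}
d\nu+m=1 .
\end{equation}

\subsection{A comparison operator}
Define
\begin{equation}
J=\Big(\sum_j\gamma_j^2\,\Pi_j\Big)^{1/2}.
\end{equation}
Whatever the overlaps of the bases, $\Tr_BJ^2=(m/d)I$. We also have $\|J\|\le|\gamma|$ in operator norm.

The square root is operator monotone: $0\le A\le A'$ implies $A^{1/2}\le A'^{1/2}$~\cite{Bhatia}. Since $J^2\geq\gamma_i^2\Pi_i$, the operator $Y_i=J-\gamma_i\Pi_i$ satisfies $0\le Y_i\le J$. In particular, $Y_i^2\le|\gamma|Y_i$. Using~\eqref{eq:overlap} and $J=Y_i+\gamma_i\Pi_i$, we find
\begin{equation}
\sum_{j\neq i}\gamma_j^2\Delta_{ij}=\Tr\Pi_i\big(J^2-\gamma_i^2\Pi_i\big)=\Tr\Pi_iY_i^2+2\gamma_i\Tr\Pi_iY_i\le3|\gamma|\Tr\Pi_iY_i .
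\end{equation}
We multiply by $\gamma_i$ and sum over $i$. With the definition~\eqref{eq:delta} of $\delta$, this gives
\begin{equation}\label{eq:lower}
\Tr S_0J=m+\sum_i\gamma_i\Tr\Pi_iY_i\geq m+\delta .
\end{equation}

\subsection{The trace of the square root}
For $\varepsilon>0$, let $A=(\Theta_0+\varepsilon I)^{1/2}$, acting on $R$. We apply the Cauchy--Schwarz inequality to $(A^{-1/2}\otimes I)S_0$ and $(A^{1/2}\otimes I)J$:
\begin{equation}
(\Tr S_0J)^2\le\Tr\big(A^{-1}\Theta_0\big)\,\Tr\big(A\,\Tr_BJ^2\big)\le\frac md\,(\Tr A)^2 .
\end{equation}
Letting $\varepsilon\to0$ and using~\eqref{eq:lower}, we obtain
\begin{equation}\label{eq:theta0}
\frac1d\big(\Tr\sqrt{\Theta_0}\big)^2\geq\frac{(m+\delta)^2}{m}\geq m+2\delta .
\end{equation}

Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $\sqrt{\Theta_0}$. The triangle inequality for the plane vectors $(\sqrt\nu,\mu_l)$ gives
\begin{equation}
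\Tr\sqrt\Theta=\sum_l\sqrt{\nu+\mu_l^2}\geq\Big[d^2\nu+\Big(\sum_l\mu_l\Big)^2\Big]^{1/2}.
\end{equation}
Combining this with~\eqref{eq:theta0} and~\eqref{eq:normalization} yields
\begin{equation}
\frac1d\big(\Tr\sqrt\Theta\big)^2\geq d\nu+m+2\delta=1+2\delta ,
\end{equation}
which is~\eqref{eq:key}.

\end{document}
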